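\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\KR}{\mathrm{KR}}
\DeclareMathOperator{\gr}{gr}
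\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Feigin--Loktev conjecture with one arbitrary factor]{The Feigin--Loktev conjecture for fusion products\\ with one arbitrary irreducible factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for every simple Lie algebra, that the fusion product of any number of Kirillov--Reshetikhin modules with one arbitrary irreducible module is associative and independent of the parameters. For $\mathfrak{sl}_m$ this settles the Feigin--Loktev conjecture for all products of irreducible modules in which at most one highest weight is not a rectangle. The proof uses Frobenius splitting to show that a single set of monomials is a basis of the tensor product for all values of the parameters, and remains a basis when they collide.
\end{abstract}
\maketitle

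\section{Introduction}
Let $\g$ be a complex simple Lie algebra. The best understood finite-dimensional modules for the current algebra $\g[t]=\g\otimes\C[t]$ are the local Weyl modules $W(\lambda)$ of Chari and Pressley~\cite{CP}. In type $A$ they have explicit monomial bases \cite{CP,CL}, and Raghavan, Ravinder and Viswanath \cite{RRV} showed for $\mathfrak{sl}_2$ that these bases stabilize along the natural inclusions. The bases were introduced in order to prove that
\begin{equation}\label{e:dim}
\dim W\Big(\sum_i a_i\varpi_i\Big)=\prod_i\big(\dim W(\varpi_i)\big)^{a_i},
\end{equation}
a formula now known for every $\g$ \cite{FoL,N1}. Behind \eqref{e:dim} lies the following picture. Place the modules $W(\varpi_i)$ at distinct points of the line and form their tensor product. Monomials that give a basis of $W(\lambda)$ also give a basis of this product, wherever the points are, and $W(\lambda)$ is its limit as the points collide.

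Feigin and Loktev \cite{FeL} proposed that this picture holds in general. To graded cyclic modules $M_0,\dots,M_n$ and distinct points $z_0,\dots,z_n$ they attach a graded module $M_0*\dots*M_n$, the \emph{fusion product}. They conjectured that it does not depend on the points and that the operation $*$ is associative. The conjecture dates from 1998, and is recorded as open in \cite[\S2]{KM}. Independence is trivial for two factors. For more factors, the principal known cases are these:
\begin{itemize}
\item irreducible modules for $\mathfrak{sl}_2$ \cite{FF}, and symmetric or exterior powers for $\mathfrak{sl}_m$ \cite{Ke,CL};
\item Kirillov--Reshetikhin (KR) modules for any $\g$ \cite{AK,DK,N2,N3};
\item various families of Demazure modules \cite{FoL,V,CSVW,R2,D}, and copies of the adjoint representation \cite{R1}.
\end{itemize}
All of these restrict the highest weights. The result closest to ours is that of Venkatesh \cite{V}; see also \cite{CSVW}. He allows one irreducible factor $V(\mu)$, but the other factors must be Demazure modules $D(\ell,\ell\lambda)$ of a common level $\ell$ which is large compared with $\mu$, so that $V(\mu)$ is itself a Demazure module of level $\ell$.

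In this paper we remove all conditions on $\mu$ and on the levels. Our main result (Theorem~\ref{t:main} and Corollary~\ref{c:fl}) is that the conjecture holds for
\[
V(\mu)*\KR(m_1\varpi_{i_1})*\dots*\KR(m_n\varpi_{i_n}),
\]
for every $\g$, every dominant weight $\mu$, and all $n$, $i_j$ and $m_j$. By associativity, the KR modules may be replaced by any local Weyl modules and any modules $D(\ell_j,\ell_j\lambda_j)$. The proof is uniform in $\g$ and uses none of the cases listed above. For $\mu=0$ it is a new proof of independence for KR modules, which needs no fermionic identity.

To describe the method, we recall that Dumanski, Feigin and Finkelberg \cite{DFF,D} realize fusion products of Demazure modules as duals of spaces of sections on a degenerating family of Schubert varieties. There the line bundles are nef, so higher cohomology vanishes and the dimension of the space of sections is constant. We use a family of the same kind. Our line bundles, however, are not nef, and the dimension does jump (Example~\ref{x:jump}). We show that nevertheless \emph{a section of any line bundle which vanishes on the special fibre is divisible by the parameters} (Proposition~\ref{p:div}). This is enough to prove the conjecture. The division is carried out in characteristic $p$, with a Frobenius splitting of Mehta--Ramanathan type \cite{MR} that extends to the whole family. The argument is modelled on strong $F$-regularity \cite{HH,LRT}; related questions about sections on degenerating Fano varieties are studied in \cite{dFH,T}.

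We do not obtain defining relations for the new fusion products, and we make no claim when two or more factors are not KR modules. In that case the special fibre is no longer a Schubert variety.

Section~\ref{s:not} fixes notation and states the geometric facts that we quote. Section~\ref{s:res} contains the main theorem and its consequences, and \S\ref{s:proof} the proof of the theorem. Standard facts on reduction modulo $p$ are collected in the appendix.

\section{Notation and Preliminaries}\label{s:not}
\subsection{Cyclic modules for the current algebra}
Fix a Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n^+$ of $\g$. We write $\alpha_i$ for the simple roots, $x_i^\pm$ for the Chevalley generators, and $\varpi_i$, $\varpi_i^\vee$ for the fundamental weights and coweights. Further, $\rho$ is half the sum of the positive roots and $h^\vee$ is the dual Coxeter number. The enveloping algebra $U$ of $\g[t]$ is graded by the degree in $t$. A \emph{monomial} is an element of a fixed PBW basis of $U$ formed from elements $xt^k$.

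A \emph{cyclic module} is a finite-dimensional $\g[t]$-module with a chosen generator, and homomorphisms are to preserve generators. A cyclic module is \emph{graded} if the annihilator of its generator is homogeneous. The irreducible $\g$-module $V(\mu)$ is a graded cyclic module: $t\g[t]$ acts by zero, and the generator is a highest weight vector.

\begin{definition}[\cite{CM}]
For $m\ge0$, the module $\KR(m\varpi_i)$ is generated by a vector $v$ subject to
\begin{gather*}
\mathfrak n^+[t]\,v=0,\qquad (ht^k)\,v=\delta_{k,0}\,m\langle h,\varpi_i\rangle\,v\quad(h\in\mathfrak h,\ k\geq0),\\
x_j^-v=0\quad(j\ne i),\qquad (x_i^-)^{m+1}v=0,\qquad (x_i^-t)\,v=0 .
\end{gather*}
\end{definition}
This is a graded cyclic module, and it is trivial for $m=0$. It equals $V(m\varpi_i)$ whenever $\alpha_i$ has coefficient one in the highest root, hence always in type $A$.

\subsection{Fusion products}
For $\zeta\in\C$, let $M^\zeta$ be the module $M$ with $x\otimes f(t)$ acting as $x\otimes f(t+\zeta)$. Put $S=\C^{n+1}$, with coordinates $z=(z_0,\dots,z_n)$, and let $S^\circ\subset S$ be the open set where the $z_j$ are distinct. Given graded cyclic modules $M_0,\dots,M_n$, set
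\[
M(z)=M_0^{z_0}\otimes\dots\otimes M_n^{z_n},
\]
and let $v$ be the tensor product of the generators. For $z\in S^\circ$ the vector $v$ generates $M(z)$ \cite{FeL}. The \emph{fusion product with parameters $z$} is the associated graded module $\gr M(z)$ for the filtration by the subspaces $U_{\le k}\,v$.

\subsection{Schubert varieties}\label{ss:sch}
Let $G\supset B\supset T$ be the adjoint group of $\g$ with its Borel subgroup and maximal torus. Let $\widetilde G$ be its simply connected cover, and $P_i\supset B$ the maximal parabolic subgroups. We write $L_\mu$ for the line bundle on $G/B$ (or on $G/P_i$, if $\mu$ is a multiple of $\varpi_i$) whose space of sections is $V(\mu)^*$.

For a dominant coweight $\lambda$, let $\Gr^\lambda$ be the $G[[t]]$-orbit of $t^{-\lambda}$ in the affine Grassmannian $\Gr$. Its closure $\overline{\Gr}{}^\lambda$ is normal and projective, of dimension $\langle\lambda,2\rho\rangle$, and the boundary has codimension at least two. Let $\cD$ be the ample determinant line bundle on $\Gr$ attached to the adjoint representation; it has level $2h^\vee$. Then
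\begin{equation}\label{e:canGr}
\cD|_{\Gr^\lambda}\cong\omega_{\Gr^\lambda}^{-2}.
\end{equation}
Indeed, $\Gr^\lambda$ is an affine bundle over a flag variety, so it suffices to compare $T$-weights at $t^{-\lambda}$. Put $\Lambda_0=\g[[t]]$ and $\Lambda_1=\mathrm{Ad}(t^{-\lambda})\Lambda_0$. The fibre of $\cD$ is $\det(\Lambda_0/\Lambda_0\cap\Lambda_1)\otimes\det(\Lambda_1/\Lambda_0\cap\Lambda_1)^{-1}$. The first quotient is the tangent space, and the second has the opposite weights.

Now let $Y$ be a Schubert variety in the affine flag variety of $\g$, with open cell $Y^\circ$ and reduced boundary divisor $\partial Y=Y\setminus Y^\circ$. Let $\widehat\rho=h^\vee\Lambda+\rho$ be the affine Weyl vector, $\Lambda$ being the basic weight. We quote the following from \cite[Ch.~VII, VIII]{Ku}.
\begin{enumerate}
\item[(S1)] $Y$ is normal and projective. The line bundle $\cL_{\widehat\rho}$ is ample on $Y$. It has a section vanishing exactly on $\partial Y$, and a section $s$ that does not vanish at the base point.
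\item[(S2)] The Bott--Samelson resolution $Z\to Y$ is an isomorphism over $Y^\circ$. The complement of $Y^\circ$ in $Z$ is a union of $l=\dim Z$ smooth divisors $Z_1,\dots,Z_l$, which meet transversally at a point lying over the base point. One has $\omega_Z^{-1}\cong\cO(Z_1+\dots+Z_l)\otimes\cL_{\widehat\rho}$.
\end{enumerate}
Let $\sigma$ be a section of $\omega_Z^{-1}$ with divisor $\sum Z_i+\dv s$. We also view $\sigma$ as an anticanonical section on the smooth locus of $Y$, where
\begin{equation}\label{e:sigma}
\dv\sigma=\partial Y+\dv s .
\end{equation}

\subsection{Beilinson--Drinfeld Schubert varieties}\label{ss:bd}
The Beilinson--Drinfeld Grassmannian over $S$ parametrizes triples $(z,\cE,\beta)$, where $\cE$ is a $G$-bundle on the line and $\beta$ is a trivialization of $\cE$ away from $z_1,\dots,z_n$. Fix dominant coweights $\lambda_1,\dots,\lambda_n$. The local coordinates $t-z_j$ identify $S^\circ\times\prod_j\overline{\Gr}{}^{\lambda_j}$ with a subvariety of this space; let $\cW$ be its closure. We quote the following from \cite[\S1.2]{Z} and \cite[\S4]{DFF}.
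\begin{enumerate}
\item[(B1)] $\cW\to S$ is projective and flat. Its scheme-theoretic fibre at $z$ is $\prod_\zeta\overline{\Gr}{}^{\lambda(\zeta)}$, where $\zeta$ runs over the distinct values among $z_1,\dots,z_n$ and $\lambda(\zeta)=\sum_{z_j=\zeta}\lambda_j$.
\item[(B2)] The determinant line bundle $\cD$ is defined on $\cW$. On each fibre, and over $S^\circ$, it is the exterior product of the determinant bundles of the factors.
\end{enumerate}

\section{The main results}\label{s:res}
\subsection{Uniform bases}
The property of Weyl modules described in the introduction is made precise as follows.

\begin{definition}
Let $M_0,\dots,M_n$ be graded cyclic modules and $r=\prod_j\dim M_j$. Monomials $u_1,\dots,u_r$ form a \emph{uniform basis} if
\begin{enumerate}
\item[(a)] the vectors $u_1v,\dots,u_rv$ are a basis of $M(z)$ for every $z\in S^\circ$;
\item[(b)] for every homogeneous $u\in U$, the coefficients in $uv=\sum_a\gamma_a(u;z)\,u_av$ are homogeneous \emph{polynomials} in $z$, of degree $\deg u-\deg u_a$.
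\end{enumerate}
\end{definition}
If a factor $M_j$ is trivial, then the $\gamma_a$ do not involve $z_j$. So adding or removing trivial factors does not affect the existence of a uniform basis.

\subsection{The main theorem}
\begin{theorem}\label{t:main}
Let $\g$ be any simple Lie algebra. Let $M_0=V(\mu)$ for an arbitrary dominant weight $\mu$, and let $M_j=\KR(m_j\varpi_{i_j})$ for $1\le j\le n$. Then $M_0,\dots,M_n$ have a uniform basis.
\end{theorem}
The proof occupies \S\ref{s:proof}.

\subsection{Independence and associativity}
\begin{corollary}\label{c:fl}
For the modules of Theorem~\ref{t:main}, the fusion product $M_0*\dots*M_n$ is independent of the parameters. For every partition of $\{0,\dots,n\}$ into blocks $J_1,\dots,J_k$, and for every choice of parameters at each stage,
\[
\Big(\mathop{*}_{j\in J_1}M_j\Big)*\dots*\Big(\mathop{*}_{j\in J_k}M_j\Big)\cong M_0*\dots*M_n .
\]
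\end{corollary}
\begin{proof}
Extend $\gamma_a$ linearly in $u$. For any $z\in S$, let $I_z\subset U$ be the common kernel of the $\gamma_a(\,\cdot\,;z)$. The identities
\[
\gamma_a(u_b;z)=\delta_{a,b},\qquad \gamma_b(u'u;z)=\sum_a\gamma_a(u;z)\,\gamma_b(u'u_a;z)
\]
hold on $S^\circ$, hence on $S$. So $I_z$ is a left ideal, and $F(z)=U/I_z$ has the basis $u_1,\dots,u_r$, in which $U$ acts by matrices polynomial in $z$. For $z\in S^\circ$ we have $F(z)=M(z)$.

For homogeneous $u$, the element $u-\sum_a\gamma_a(u;z)u_a$ lies in $I_z$. Its component of degree $\deg u$ is $u-\sum_a\gamma_a(u;0)u_a$, and it has no higher components. These leading components span $I_0$. Thus $I_0\subset\gr I_z$, and both have codimension $r$. Hence
\begin{equation}\label{e:gr}
\gr F(z)\cong F(0)\qquad\text{for all }z\in S.
\end{equation}
This proves independence.

Theorem~\ref{t:main} applies to each block $J_l$ (add a trivial factor if $0\notin J_l$), and gives a family $F_l$. Fix distinct $\zeta_1,\dots,\zeta_k\in\C$, and put
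\[
E(z)=\bigotimes_l F_l\big((z_j-\zeta_l)_{j\in J_l}\big)^{\zeta_l}.
\]
This family is polynomial in $z$ and agrees with $M(z)$ on $S^\circ$. So $u-\sum_a\gamma_a(u;z)u_a$ kills the product of the generators in $E(z)$, for all $u$ and all $z\in S$. Take $z_j=\zeta_l$ for $j\in J_l$. Then $E(z)=\bigotimes_lF_l(0)^{\zeta_l}$ is cyclic of dimension $r$, and so it is isomorphic to $F(z)$. Now \eqref{e:gr} gives associativity.
\end{proof}

Local Weyl modules and the Demazure modules $D(\ell,\ell\lambda)$, for $\lambda$ a dominant coweight, are fusion products of KR modules \cite{FoL,N1}. We therefore have the following special cases.

\begin{corollary}
The Feigin--Loktev conjecture holds
\begin{enumerate}
\item for irreducible $\mathfrak{sl}_m$-modules, if all but one of the highest weights are rectangles;
\item for any $\g$, if one factor is irreducible and each of the others is a KR module, a local Weyl module, or a Demazure module $D(\ell_j,\ell_j\lambda_j)$, with no condition on the levels $\ell_j$.
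\end{enumerate}
\end{corollary}

\subsection{Graded characters}
The graded multiplicities in these fusion products are now well defined. They extend the generalized Kostka polynomials by allowing one weight that is not a rectangle. The freedom to choose parameters and brackets yields properties such as the following.

\begin{corollary}
Let $M$ be a fusion product of KR modules.
\begin{enumerate}
\item The module $V(\mu+m\varpi_i)*M$ is a graded quotient of $V(\mu)*\KR(m\varpi_i)*M$.
\item Let $F=\bigoplus_kF_k$ be the fusion product of $V(\mu)$ with $n$ copies of $M$, and let $\zeta$ be a primitive $n$-th root of unity. Then, for $g\in\widetilde G$,
\[
\sum_k\zeta^k\tr(g\mid F_k)=\tr(g\mid V(\mu))\,\tr(g^n\mid M).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The degree zero quotient of $V(\mu)*\KR(m\varpi_i)$ is $V(\mu+m\varpi_i)$. Fusion with $M$ preserves surjections, and it is associative.

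(2) Use the parameters $(0,\zeta,\zeta^2,\dots,\zeta^n)$. Let $D$ act by $\zeta^k$ on the degree $k$ part of $M$. Let $R$ be the operator on the tensor product that applies $D$ to each copy of $M$ and moves the copy at $\zeta^j$ to $\zeta^{j-1}$. Then $Rv=v$ and $R\,(xt^k)=\zeta^k(xt^k)\,R$. So $R$ induces the scalar $\zeta^k$ on $F_k$. Both sides of the formula equal the trace of $Rg$, since $D^n=1$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}
Put $\lambda_j=\varpi_{i_j}^\vee$ and $\lambda=\lambda_1+\dots+\lambda_n$. After adding factors with $m_j=0$, we may assume that $\lambda$ lies in the coroot lattice.

\subsection{The family}
Let $\cY\to\cW$ be the $G/B$-bundle whose fibre at $(z,\cE,\beta)$ consists of the reductions to $B$ of the fibre of $\cE$ at $z_0$. By (B1), $\cY\to S$ is flat and projective with normal irreducible fibres, so $\cY$ is normal. The fibre $Y$ over $0$ is the preimage of $\overline{\Gr}{}^\lambda$ in the affine flag variety. It is a Schubert variety, and we use the notation of \S\ref{ss:sch} for it.

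For large $e$, the smooth group scheme $\cG\to S$ with connected fibres
\[
\cG_z=\widetilde G\Big(\C[t]\big/\prod_{j=0}^n(t-z_j)^e\Big)
\]
acts on $\cY$ by changing $\beta$. The Lie algebra of each $\cG_z$ is a quotient of $\g[t]$. The $T$-bundle with transition function $\prod_{j\ge1}(t-z_j)^{-\lambda_j}$ induces a $G$-bundle with a reduction to $B$, and so defines a section $y:S\to\cY$. The stabilizer of $y(z)$ in $\g[t]$ is
\begin{equation}\label{e:stab}
\mathfrak b[t]\oplus\bigoplus_{\alpha>0}\g_{-\alpha}\otimes(t-z_0)\prod_{j\ge1}(t-z_j)^{\langle\lambda_j,\alpha\rangle}\,\C[t].
\end{equation}
Its codimension is $\dim G/B+\langle\lambda,2\rho\rangle=\dim\cY_z$. So the orbit $\cX_z$ of $y(z)$ is the open orbit in $\cY_z$. Let $\cX$ be the union of the $\cX_z$, and let $X=\cX_0$.

\begin{lemma}\label{l:fam}
\begin{enumerate}
\item The set $\cX$ is open in $\cY$ and smooth over $S$, and its complement has codimension at least two. Over $S^\circ$ it is $S^\circ\times G/B\times\prod_j\Gr^{\lambda_j}$.
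\item There are morphisms $p_0:\cX\to G/B$ and $p_j:\cX\to G/P_{i_j}$ sending $g\,y(z)$ to $g(z_0)B$ and $g(z_j)P_{i_j}$ respectively.
\item Two line bundles on $\cX$ that are isomorphic over $S^\circ$ are isomorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $\cX$ is the locus where orbits have maximal dimension, so it is open. It is flat over $S$ with smooth fibres, hence smooth. Its description over $S^\circ$ follows from the Chinese remainder theorem. There the complement has codimension at least two in each fibre. Over the divisor $S\setminus S^\circ$ it has codimension at least one in each fibre.

(2) The orbit map $\cG\to\cX$ is smooth and surjective, since it is so on each fibre. Therefore the stabilizer of $y$ is smooth over $S$, and its part over $S^\circ$ is dense. On that part $g(z_0)$ maps to $B$ and $g(z_j)$ maps to $P_{i_j}$. The same then holds on the whole stabilizer, and the maps descend to $\cX$.

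(3) The variety $\cX$ is smooth. The divisors $\{z_i=z_j\}$ in $\cX$ are principal, and they are reduced and irreducible because $\cX\to S$ is smooth with connected fibres.
\end{proof}

For any line bundle $L$ on $\cX$, the direct image of $L$ on $\cY$ is coherent, by (1) and normality. Hence $H^0(\cX,L)$ is a finitely generated module over $H^0(\cX,\cO)=\C[z]$. Let $\m=(z_0,\dots,z_n)$. The following is the heart of the proof.

\begin{proposition}\label{p:div}
Let $L$ be any line bundle on $\cX$. A section of $L$ that vanishes on $X$ belongs to $\m H^0(\cX,L)$.
\end{proposition}

This cannot be deduced from constancy of $\dim H^0$ along the family.

\begin{example}\label{x:jump}
Let $\g=\mathfrak{sl}_2$ and $n=1$ (we drop the assumption on $\lambda$ here). The general fibre of $\cX$ is $\mathbb P^1\times\mathbb P^1$, and $X$ is the tangent bundle of $\mathbb P^1$. The line bundle $\cO(a,b)$ has $(a+1)(b+1)$ independent sections on the general fibre. On $X$ its space of sections is $\bigoplus_{k\ge0}H^0(\mathbb P^1,\cO(a+b-2k))$, which is larger as soon as $|a-b|\ge2$.
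\end{example}

\subsection{Anticanonical sections on the family}\label{ss:anti}
Let $\cK$ be the relative anticanonical bundle of $\cY\to\cW$, and put $\cA=\cD\otimes\cK$. On $Y$ the bundle $\cA$ has weight $2h^\vee\Lambda+2\rho=2\widehat\rho$, so $\cA|_Y\cong\cL_{\widehat\rho}^2$ is ample. The dilations of the line act on $(\cY,\cA)$ and contract $S$ to $0$. Since ampleness on fibres is an open condition, $\cA$ is ample on $\cY$.

Write $\omega$ for the canonical bundle of $\cX$, which we identify with $\omega_{\cX/S}$. On $\cX$ we have
\begin{equation}\label{e:can}
\cK\cong p_0^*\,\omega_{G/B}^{-1},\qquad\omega^{-2}\cong\cD\otimes\cK^2=\cA\otimes\cK .
\end{equation}
Indeed, both isomorphisms hold over $S^\circ$, by \eqref{e:canGr} and (B2), and we apply Lemma~\ref{l:fam}(3). We need two sections.

\begin{lemma}\label{l:two}
\begin{enumerate}
\item There are sections $\kappa\in H^0(\cX,\cK)$ and $\tau\in H^0(Y,\cK)$ such that $\dv\tau=2\,\partial Y$, and such that $\kappa=\tau$ and $\sigma^2=\tau s^2$ on $X$.
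\item There are a positive power $\cH$ of $\cA$ and a section $c\in H^0(\cY,\cH)$ such that $\{c\ne0\}$ is an affine open subset of $\cX$, and $c|_Y$ vanishes exactly on $\partial Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The preimage $Y^+\subset Y$ of $\Gr^\lambda$ is smooth, and its complement has codimension at least two. By \eqref{e:canGr}, $\omega_{Y^+}^{-2}\cong\cA\otimes\cK$. So by \eqref{e:sigma}, $\tau=\sigma^2/s^2$ is a section of $\cK$ on $Y^+$ with divisor $2\,\partial Y$. It extends to $Y$ by normality.

By \eqref{e:stab}, the map $p_0:X\to G/B$ is smooth, and its fibres are the orbits of the congruence subgroup $\ker(\widetilde G[[t]]\to\widetilde G)$. They are affine spaces. This has two consequences. First, invertible functions on $X$ are constant, so our two identifications of $\omega_X^{-2}$ with $\cA\otimes\cK$ agree up to a scalar. Secondly, the open Iwahori orbit $Y^\circ$ is the preimage of the big cell of $G/B$.

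Let $\kappa$ be the pullback under $p_0:\cX\to G/B$ of the section of $\omega_{G/B}^{-1}=L_{2\rho}$ whose divisor is twice the sum of the Schubert divisors. Then $\kappa$ and $\tau$ have the same divisor on $X$. They agree there after rescaling.

(2) By (S1), $\cA|_Y$ has a section vanishing exactly on $\partial Y$. Let $\mathcal Z=\cY\setminus\cX$, with the reduced structure. As $\mathcal Z\cap Y\subset\partial Y$, some power of this section vanishes on the scheme $\mathcal Z\cap Y$. It therefore extends by zero to $Y\cup\mathcal Z$. By Serre's vanishing theorem, a further power lifts to a section $c$ on $\cY$. The set $\{c\neq0\}$ avoids $\mathcal Z$, and it is affine because $\cA$ is ample and $\cY$ is projective over the affine space $S$.
\end{proof}

The next lemma says that a power of $\sigma$ extends to the family, and that the extension may be chosen to vanish to any given order along $\{c=0\}$.

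\begin{lemma}\label{l:ext}
For every $\nu\ge1$ there are $k\ge1$ and $\eta\in H^0(\cX,\omega^{-2k}\otimes\cH^{-\nu})$ such that $\eta\,c^\nu$ restricts to $\sigma^{2k}$ on $X$.
\end{lemma}
\begin{proof}
On the normal variety $Y$, both $\tau$ and $c$ vanish exactly on $\partial Y$. So $\tau^d/c^\nu$ is a regular section of $\cK^d\otimes\cH^{-\nu}$ on $Y$ for some $d$. Fix such a $d$. For large $k\ge d$, Serre's theorem shows that the section
\[
s^{2k}\,\tau^d/c^\nu\in H^0(Y,\cA^k\otimes\cK^d\otimes\cH^{-\nu})
\]
lifts to a section $\eta'$ on $\cY$. Put $\eta=\kappa^{k-d}\eta'$. By \eqref{e:can} this is a section of $\omega^{-2k}\otimes\cH^{-\nu}$ on $\cX$. On $X$ we have $\eta c^\nu=\tau^ks^{2k}=\sigma^{2k}$.
\end{proof}

\subsection{Division by the parameters}
We now prove Proposition~\ref{p:div}. Let $N=H^0(\cX,L)$, and let $\phi\in N$ vanish on $X$. The ideal of $X$ in $\cX$ is generated by the $z_j$. So on the affine set $\{c\ne0\}$, the section $\phi$ is a combination of the $z_j$. Clearing denominators gives an integer $\nu\ge1$ and an equation
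\begin{equation}\label{e:clear}
c^\nu\phi=\sum_{j=0}^nz_j\psi_j,\qquad\psi_j\in H^0(\cX,L\otimes\cH^\nu).
\end{equation}
Our task is to remove the factor $c^\nu$. Choose $k$ and $\eta$ as in Lemma~\ref{l:ext}.

Suppose that $\phi\notin\m N$. By Lemma~\ref{l:red} of the appendix, we may reduce all the data to an algebraically closed field $\Bbbk$ of characteristic $p\nmid2k$, in such a way that $\phi\notin\m H^0(\cX,L)$ and $H^0(\cX,\cO)=\Bbbk[z]$ remain true. We can also preserve the smoothness of $\cX\to S$, the properties (S2) of $Z$, and the form of $\sigma$ near the point $\bigcap Z_i$. For the rest of this subsection we work over $\Bbbk$.

Let $q>1$ be a power of $p$ with $q\equiv1\pmod{2k}$. Put
\[
h=(\eta c^\nu)^{(q-1)/2k}\in H^0(\cX,\omega^{1-q}),\qquad\Pi=z_0z_1\cdots z_n .
\]
Then $h|_X=\sigma^{q-1}$, and $h=h'c^\nu$ for a global section $h'$ of $\omega^{1-q}\otimes\cH^{-\nu}$. Let $\Tr$ be the trace of the $q$-th power Frobenius map (Lemma~\ref{l:tr}), and consider
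\[
\epsilon=\Tr(\Pi^{q-1}h)\in H^0(\cX,\cO)=\Bbbk[z].
\]
By Lemma~\ref{l:tr}(2), $\epsilon(0)$ is the trace of $\sigma^{q-1}$ on $X$. This can be computed on $Y^\circ$, which is open in both $X$ and $Z$. So $\epsilon(0)\ne0$ by Lemma~\ref{l:tr}(3).

On the other hand, \eqref{e:clear} gives
\[
\Pi^{q-1}h\,\phi^q=\sum_j\Pi^{q-1}z_j\,h'\,\psi_j\,\phi^{q-1}=\sum_jz_j^q\,\chi_j ,
\]
where the $\chi_j=(\Pi/z_j)^{q-1}h'\psi_j\phi^{q-1}$ are global sections of $\omega^{1-q}\otimes L^q$. Applying $\Tr$ and using Lemma~\ref{l:tr}(1), we obtain
\[
\epsilon\,\phi=\sum_jz_j\Tr(\chi_j)\in\m H^0(\cX,L).
\]
Since $\epsilon(0)\ne0$, it follows that $\phi\in\m H^0(\cX,L)$. This contradiction proves the proposition.\qed

\subsection{From sections to bases}
We return to the complex numbers. The KR modules enter through the following Borel--Weil description.

\begin{lemma}\label{l:bw}
Let $p:\Gr^{\varpi_i^\vee}\to G/P_i$ be the natural projection. The dual of $H^0(\Gr^{\varpi_i^\vee},p^*L_{m\varpi_i})$ is $\KR(m\varpi_i)$, with generator given by evaluation at the base point.
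\end{lemma}
\begin{proof}
The space of sections is finite-dimensional, because the boundary of the orbit has codimension at least two in a normal projective variety. The stabilizer of the base point in $\widetilde G[[t]]$ is connected. Its Lie algebra meets $\g[t]$ in
\[
\mathfrak s=\mathfrak b[t]\oplus\bigoplus_{\alpha>0}\g_{-\alpha}\otimes t^{\langle\varpi_i^\vee,\alpha\rangle}\C[t],
\]
which is generated by $\mathfrak b[t]$, $x_i^-t$, and the $x_j^-$ with $j\ne i$. Evaluation at the base point generates the dual space, and $\mathfrak s$ acts on it by the character $m\varpi_i$. So the dual space is a quotient of $\KR(m\varpi_i)$.

Conversely, $\KR(m\varpi_i)$ is finite-dimensional and graded, so it integrates to a $\widetilde G[[t]]$-module. By the defining relations, $\mathfrak s$ acts on its generator $v$ by the same character. The matrix coefficients $g\mapsto\xi(gv)$, for $\xi\in\KR(m\varpi_i)^*$, therefore embed $\KR(m\varpi_i)^*$ in the space of sections.
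\end{proof}

Now take
\[
L=p_0^*L_\mu\otimes\bigotimes_{j\ge1}p_j^*L_{m_j\varpi_{i_j}},\qquad N=H^0(\cX,L).
\]
The bundle $L$ is $\cG$-equivariant, so $\g[t]$ acts $\C[z]$-linearly on $N$. It is trivial along $y$, since each $p_j\circ y$ is constant. Let $\mathrm{ev}_z\in N^*$ be evaluation at $y(z)$. For $u\in U$ and $\phi\in N$, define the polynomial
\[
\langle u,\phi\rangle(z)=(u\cdot\mathrm{ev}_z)(\phi).
\]
This pairing has three properties.
\begin{enumerate}
\item[(P1)] The module $N$ is graded, with $\deg z_j=1$, and $\langle u,\phi\rangle$ is homogeneous of degree $\deg u+\deg\phi$ for homogeneous $u$ and $\phi$. Indeed, the dilations of the line act on $\cX$, preserve the section $y$, and leave the maps $p_j$ invariant.
\item[(P2)] If $\langle u,\phi\rangle(0)=0$ for all $u$, then $\phi|_X=0$. This holds because $X$ is an orbit of the connected group $\cG_0$.
\item[(P3)] The module $N$ has rank $r=\prod_j\dim M_j$. For $z\in S^\circ$, one has $uv=0$ in $M(z)$ if and only if $\langle u,\phi\rangle(z)=0$ for all $\phi\in N$. Indeed, $(\cX,L)$ is a product over $S^\circ$, so $N$ surjects onto $H^0(\cX_z,L)$. By Lemma~\ref{l:bw} and the Borel--Weil theorem, the dual of this space is $M(z)$, with $\mathrm{ev}_z$ corresponding to $v$.
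\end{enumerate}

Choose homogeneous $\phi_1,\dots,\phi_{r'}\in N$ that lift a basis of $N/\m N$. They generate $N$, by the graded Nakayama lemma. By Proposition~\ref{p:div} their restrictions to $X$ are linearly independent. So by (P2), the functionals $u\mapsto\langle u,\phi_b\rangle(0)$ on $U$ are linearly independent. By (P1), the $b$-th functional is supported in degree $-\deg\phi_b$. We can therefore choose monomials $u_1,\dots,u_{r'}$, with $\deg u_a=-\deg\phi_a$, such that the matrix
\[
\Phi(z)=\big(\langle u_a,\phi_b\rangle(z)\big)_{a,b}
\]
is invertible at $z=0$. By (P1), $\det\Phi$ is homogeneous of degree $\sum_a(\deg u_a+\deg\phi_a)=0$. So it is a non-zero constant, and $\Phi$ is invertible over $\C[z]$.

In particular the $\phi_b$ are linearly independent over $\C[z]$, and $r'=r$. For homogeneous $u\in U$, the equations
\[
\langle u,\phi_b\rangle=\sum_a\gamma_a(u;z)\,\langle u_a,\phi_b\rangle\qquad(1\le b\le r)
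\]
have a unique solution in polynomials $\gamma_a(u;z)$. By Cramer's rule, $\gamma_a(u;z)$ is homogeneous of degree $\deg u-\deg u_a$. By (P3), $uv=\sum_a\gamma_a(u;z)\,u_av$ in $M(z)$ for every $z\in S^\circ$. Thus the $r$ vectors $u_av$ span $M(z)$, and so they form a basis of it. Hence $u_1,\dots,u_r$ is a uniform basis, and Theorem~\ref{t:main} is proved.\qed

\section*{Appendix}
We record the standard facts about positive characteristic that were used in the proof of Proposition~\ref{p:div}.

Let $V$ be a smooth variety over an algebraically closed field of characteristic $p$, let $q$ be a power of $p$, and let $L$ be a line bundle on $V$. The trace of Frobenius \cite[\S1.3]{BK} is an additive map
\[
\Tr:H^0(V,\omega_V^{1-q}\otimes L^q)\longrightarrow H^0(V,L),
\]
compatible with restriction to open subsets. In local coordinates $x_1,\dots,x_l$ it sends $b\prod_ix_i^{a_i}\,(dx)^{1-q}$, for a scalar $b$, to $b^{1/q}\prod_ix_i^{(a_i+1)/q-1}$ if every $a_i+1$ is divisible by $q$, and to zero otherwise.

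\begin{lemma}\label{l:tr}
\begin{enumerate}
\item For a section $\phi$ of any line bundle, $\Tr(\chi\phi^q)=\Tr(\chi)\,\phi$.
\item Let $z:V\to\mathbb A^{n+1}$ be smooth, with fibre $V_0$ over the origin, and let $h\in H^0(V,\omega_V^{1-q})$. Then $\Tr\big((z_0\cdots z_n)^{q-1}h\big)|_{V_0}=\Tr(h|_{V_0})$.
\item \textup{(\cite{MR})} Let $V$ be projective and connected, and let $\sigma$ be a section of $\omega_V^{-1}$ which, at some point, is a unit times $x_1\cdots x_l\,(dx)^{-1}$. Then $\Tr(\sigma^{q-1})$ is a non-zero constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear from the local formula. So is (2), if the $z_j$ are included among the local coordinates. In (3) the trace is a regular function on $V$, hence constant. Its value at the given point is the $q$-th root of the coefficient of $(x_1\cdots x_l)^{q-1}$ in $\sigma^{q-1}$, which is not zero.
\end{proof}

\begin{lemma}\label{l:red}
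Let $L$ be a line bundle on $\cX$, and let $\phi\in H^0(\cX,L)$ lie outside $\m H^0(\cX,L)$. There is a finitely generated subring $A\subset\C$, over which $\cX$, $L$ and $\phi$ are defined, such that for every homomorphism from $A$ to an algebraically closed field $\Bbbk$,
\[
\phi_\Bbbk\notin\m H^0(\cX_\Bbbk,L)\qquad\text{and}\qquad H^0(\cX_\Bbbk,\cO)=\Bbbk[z].
\]
The ring $A$ may be chosen to contain any given finite subset of $\C$.
\end{lemma}
\begin{proof}
The direct image $\cF$ of $L$ on $\cY$ is reflexive, so there is an exact sequence $0\to\cF\to\cE_0\to\cE_1$ with $\cE_0$, $\cE_1$ locally free. Choose $A$ over which all this is defined. By generic flatness and constructibility, after inverting an element of $A$ we may assume the following:
\begin{itemize}
\item each $\cY_\Bbbk$ is normal, and $\cY_\Bbbk\setminus\cX_\Bbbk$ has codimension at least two;
\item $\cF_A$ is flat over $A$, and the sequence stays exact over each $\Bbbk$;
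\item the finitely generated $A[z]$-modules $H^i(\cY_A,\cF_A)$ are free over $A$.
\end{itemize}
The first two conditions give $H^0(\cX_\Bbbk,L)=H^0(\cY_\Bbbk,\cF_\Bbbk)$. The last two show that this equals $N_A\otimes_A\Bbbk$, where $N_A=H^0(\cY_A,\cF_A)$. The same argument, applied to $\cO$, gives the second assertion.

Finally, $N_A/\m N_A$ is a finitely generated $A$-module, in which the class of $\phi$ is not torsion. After a further localization this module is free and that class has a coordinate which is a unit. The class then remains non-zero over every $\Bbbk$.
\end{proof}

\end{document}
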